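\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spinc}{\mathrm{Spin}^{c}}
\DeclareMathOperator{\coker}{coker}

\title[Homotopy Coherent Nielsen Realization]{A Short Proof that Homotopy Coherent Nielsen Realization Fails for K3-Type 4-Manifolds}
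\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Lin and Sha proved that Dehn twists on $K3$-type $4$-manifolds, and simultaneous reflections on their blow-ups, generate order two groups of mapping classes with no homotopy coherent realization. We give one short proof for both cases: a realization would produce a compact one-dimensional Seiberg--Witten moduli space with an odd number of endpoints. No gluing formula or nonvanishing theorem is needed. The argument extends to all spin $4$-manifolds with $b_1=0$ and negative signature.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $4$-manifolds are smooth, closed, connected and oriented. The Nielsen realization problem for a manifold $X$ asks which finite subgroups of $\pi_0(\Diff(X))$ lift to $\Diff(X)$. For surfaces they all do, by Kerckhoff \cite{Ker}. For the $K3$ surface some do not, by Baraglia--Konno \cite{BK23} and Farb--Looijenga \cite{FL}. Konno \cite{Kon} extended this to Dehn twists on spin $4$-manifolds of nonzero signature, and Konno--Miyazawa--Taniguchi \cite{KMT} treated reflections on blow-ups.

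A lift of a group $G$ induces a map $BG\to B\Diff(X)$, but there are such maps that come from no action \cite{LS,KPT,KRW}. Excluding all of them is therefore a stronger statement than excluding lifts. The next two definitions are taken from Y.~Lin and Sha \cite{LS}.

\begin{Definition}
A finite subgroup $G\subset\pi_0(\Diff(X))$ is \textbf{homotopy coherently Nielsen realizable} if its inclusion is the homomorphism induced on fundamental groups by some map $BG\to B\Diff(X)$.
\end{Definition}

\begin{Definition}
A $4$-manifold $M$ is of \textbf{$K3$-type} if $(b_1,b_2^+,b_2^-)=(0,3,19)$ and exactly one $\spinc$ structure on $M$ comes from a spin structure.
\end{Definition}

Our purpose is to reprove the main theorem of \cite{LS}. The diffeomorphisms in it are recalled in Sections \ref{sec:Dehn} and \ref{sec:reflection}.

\begin{Theorem}[Lin--Sha]\label{thm:main}
Let $M$ be a $4$-manifold of $K3$-type. Neither of the following order $2$ groups is homotopy coherently Nielsen realizable:
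\begin{enumerate}[label=(\arabic*)]
\item\label{main1} the subgroup of $\pi_0(\Diff(M))$ generated by the Dehn twist $\tau_S$ along a smoothly embedded $(-2)$-sphere $S$;
\item\label{main2} the subgroup of $\pi_0(\Diff(M\#n\overline{\CP^2}))$, for any $n\geq1$, generated by the simultaneous reflection $r_E$ along the exceptional spheres $E_1,\dots,E_n$.
\end{enumerate}
\end{Theorem}

For a $\spinc$ structure $\fs$ on $X$, write $\bar\fs$ for its conjugate and
\[
k(\fs)=\frac{c_1(\fs)^2-\sigma(X)}{8}
\]
for the complex index of its Dirac operator. Both parts of Theorem \ref{thm:main} follow in a few lines from one obstruction.

\begin{Theorem}\label{thm:obstruction}
Let $X$ be a $4$-manifold with $b_1(X)=0$ and $b=b_2^+(X)\geq2$. Let $f$ be an orientation-preserving diffeomorphism of $X$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{hypa} $f^*$ is the identity on a $b$-dimensional positive definite subspace $P\subset H^2(X;\R)$;
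\item\label{hypb} $f^*\fs\cong\bar\fs$ for some $\spinc$ structure $\fs$ with $k(\fs)=1$.
\end{enumerate}
Then no smooth $X$-bundle over $\RP^b$ has monodromy $[f]$. In particular, if $[f]$ has order $2$, the group it generates is not homotopy coherently Nielsen realizable.
\end{Theorem}

To prove this, we view $\RP^b$ as the unit ball of $P$ with antipodal boundary points identified, and perturb the Seiberg--Witten equations over a point $u$ of the ball by the cohomology class $u$ itself. The moduli space over the ball is then a compact $1$-manifold. One of its endpoints is a reducible solution, and charge conjugation matches all the others in pairs. This is impossible.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{LS}. It constructs explicit isotopies from $\tau_S^2$ and $r_E^2$ to the identity, identifies the resulting families over $S^2$, and computes their family Seiberg--Witten invariants. Its inputs include J.~Lin's gluing formula \cite{Lin}, the Morgan--Szab\'o theorem \cite{MS}, the family index theorem and the Smale conjecture for $\RP^3$. We use none of these, and from gauge theory we need only the textbook facts listed in Section \ref{sec:FSW}.

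\begin{Remark}
Several ideas below come from earlier work. Counting reducibles over a base of dimension $b_2^+$ is the method of Baraglia \cite[Theorem 1.1]{Bar}, who treats $\spinc$ structures \emph{preserved} by the monodromy and shows that the top Stiefel--Whitney class of the bundle $\cH^+$ of self-dual harmonic forms vanishes. That conclusion gives no obstruction here, since \ref{hypa} makes $\cH^+$ trivial. Theorem \ref{thm:obstruction} is a version of his theorem twisted by charge conjugation. Such twisted families were set up by Baraglia--Konno \cite[Section 2]{BK20}, following Ruberman. For genuine involutions of odd type, the counterpart of Theorem \ref{thm:obstruction} is \cite[Theorem 1.1]{KMT}. Finally, the $\spinc$ structures to which we apply the theorem are, up to conjugation, those chosen in \cite{LS}. That paper also uses conjugation in a parity argument and also finds the obstruction on $\RP^3$.
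\end{Remark}

With Euler characteristics in place of numbers of points, the same proof gives more.

\begin{Theorem}\label{thm:spin}
Both parts of Theorem \ref{thm:main} hold for every spin $4$-manifold $M$ with $b_1(M)=0$ and $\sigma(M)<0$.
\end{Theorem}

Section \ref{sec:FSW} collects what we need about the Seiberg--Witten equations, and Section \ref{sec:criterion} proves Theorem \ref{thm:obstruction}. The two parts of Theorem \ref{thm:main} are deduced in Sections \ref{sec:Dehn} and \ref{sec:reflection}. Section \ref{sec:spin}, on which nothing earlier depends, proves Theorem \ref{thm:spin}.

\section{The Seiberg--Witten equations in families}\label{sec:FSW}

Fix a $4$-manifold $X$ with $b_1(X)=0$ and a $\spinc$ structure $\fs$. Put $b=b_2^+(X)$, $k=k(\fs)$ and $c=c_1(\fs)\in H^2(X;\R)$.

\subsection{Standard facts}
Our references are \cite[Chapters 4--6]{Mor} and, for families, \cite{LL}. We suppress the usual Sobolev completions.

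Given a metric $g$ and a real $2$-form $\omega$, the equations for a unitary connection $A$ on the determinant line and a positive spinor $\phi$ are
\begin{equation}\label{eq:SW}
F_A^+=q(\phi)+i\omega^+,\qquad D_A\phi=0,
\end{equation}
where $q$ is the usual quadratic map. Let $\cM(g,\omega)$ be the set of solutions up to gauge equivalence. Charge conjugation replaces $\fs$ by $\bar\fs$ and changes the signs of $F_A$ and $q(\phi)$. Composing it with pullback, we obtain a bijection
\begin{equation}\label{eq:sym}
\cM(g,\omega)\cong\cM(f^*g,-f^*\omega)
\end{equation}
for every orientation-preserving diffeomorphism $f$ with $f^*\fs\cong\bar\fs$.

Let $(g_u,\omega_u)$ be a smooth family of metrics and forms, parametrized by a compact manifold $N$, possibly with boundary. Fix a reference connection $A_{\mathrm{ref}}$. Let $Z(N)$ be the space of triples $(u,A,\phi)$ that solve \eqref{eq:SW} for $(g_u,\omega_u)$ and satisfy the Coulomb condition $d^*(A-A_{\mathrm{ref}})=0$ for $g_u$. As $b_1(X)=0$, only the constant gauge transformations remain, so
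\[
\cM(N):=Z(N)/U(1)=\bigsqcup_{u\in N}\cM(g_u,\omega_u).
\]
The action of $U(1)$ fixes the reducible solutions, those with $\phi=0$, and is free elsewhere.

We call the family \textbf{regular} at a point of $Z(N)$ if the linearization of these three equations in the variables $(u,A,\phi)$ is surjective there. Here the Coulomb condition takes values in functions of mean zero. The family is regular over $N$ if this holds at every point of $Z(N)$. We use three facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The solution space over a compact set of parameters is compact.
\item\label{S2} The linearization is Fredholm of index $2k-b+\dim N$.
\item\label{S3} At an irreducible solution, the linearization in $(A,\phi)$ becomes surjective once arbitrary variations of the form $\omega_u$ are also allowed.
\end{enumerate}

\subsection{Reducible solutions}
Let $\cH^+_u$ be the space of self-dual harmonic forms of $g_u$. Let $\pr_u$ be the $L^2$-projection to $\cH^+_u$, which kills exact forms and so also applies to cohomology classes. Since $[F_A]=-2\pi ic$, Hodge theory shows that there is a reducible over $u$ exactly when
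\[
h(u):=\pr_u(\omega_u+2\pi c)
\]
vanishes. It is then unique, because $b_1(X)=0$.

At a reducible $(u,A,0)$ the linearization is a direct sum $\mathcal L\oplus D_A$, where $\mathcal L$ acts on $T_uN\oplus i\Omega^1$. On $i\Omega^1$ the operator $\mathcal L$ is $(d^*,d^+)$, which is injective with cokernel $i\cH^+_u$. The map $T_uN\to i\cH^+_u$ induced by $\mathcal L$ is $-i\,dh$. Hence \emph{the family is regular at a reducible if and only if $h$ vanishes transversely there and $D_A$ is surjective.} A familiar perturbation argument lets us arrange the second condition.

\begin{Lemma}\label{lem:dirac}
If $k\geq0$, then for any metric there is a connection $A$ with $D_A$ surjective.
\end{Lemma}

\begin{proof}
Take $A$ with $\dim\coker D_A$ minimal, and suppose that $0\neq\psi\in\ker D_A^*$. As $k\geq0$, there is also a nonzero $\phi\in\ker D_A$. By unique continuation, $\phi$ and $\psi$ are both nonzero at some point $x$. Clifford multiplication on $\phi(x)$ maps $iT_x^*X$ onto the negative spinors at $x$, so some real $1$-form $a$ supported near $x$ has $\langle ia\cdot\phi,\psi\rangle_{L^2}\neq0$. Thus $ia$ induces a nonzero map $T\colon\ker D_A\to\coker D_A$. For small $t$, the cokernel of $D_{A+ita}=D_A+\frac t2\,ia$ is isomorphic to that of a map $\frac t2T+O(t^2)$ between the same two spaces. This map is nonzero for small $t\neq0$, contradicting minimality.
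\end{proof}

The next lemma is the simplest case of wall crossing for families \cite{LL}.

\begin{Lemma}\label{lem:odd}
Let $k=1$ and let $\B$ be a closed ball of dimension $b$. Suppose that a family is regular over $\B$ and over $\partial\B$, and that it has exactly one reducible, which lies over the interior. Then $\cM(\partial\B)$ is a finite set of odd cardinality.
\end{Lemma}

\begin{proof}
By \ref{S1} and \ref{S2}, $Z(\B)$ is a compact surface with boundary $Z(\partial\B)$. At the reducible, $\mathcal L$ is surjective of index $0$ and $D_A$ is surjective of complex index $1$. The tangent space there is therefore $\ker D_A\cong\C$, with $U(1)$ acting by scalars, and a neighborhood of the reducible in $\cM(\B)$ is $\C/U(1)=[0,\infty)$. Everywhere else the action is free. So $\cM(\B)$ is a compact $1$-manifold whose boundary consists of $\cM(\partial\B)$ and one more point. A compact $1$-manifold has an even number of boundary points.
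\end{proof}

\section{The obstruction}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
A homotopy coherent realization of an order $2$ group $\langle[f]\rangle$ restricts to a map $\RP^b\subset\RP^\infty\to B\Diff(X)$. This map classifies an $X$-bundle with monodromy $[f]$. We may take the bundle to be smooth, since a continuous principal $\Diff(X)$-bundle over a manifold is equivalent to a smooth one \cite{MW}. It therefore suffices to derive a contradiction from a smooth bundle $\tilde X\to\RP^b$ with monodromy $[f]$.

\smallskip
\emph{Step 1: the metrics.}
Let $\B$ be the unit ball of $P$ for the intersection form, and define
\[
\kappa\colon\B\to\mathbb P(P\oplus\R)=\RP^b,\qquad \kappa(u)=[\,2u:1-|u|^2\,].
\]
This map identifies antipodal points of $\partial\B$ and sends each diameter to a generator of $\pi_1(\RP^b)$. Trivialize $\kappa^*\tilde X$ by diffeomorphisms $\Phi_u\colon X\to\tilde X_{\kappa(u)}$, with $\Phi_0$ the given identification of the base fiber. For $u\in\partial\B$ put $f_u=\Phi_u^{-1}\Phi_{-u}$. Then $f_{-u}=f_u^{-1}$, and $f_u$ represents the monodromy $[f]$. In particular,
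\begin{equation}\label{eq:fu}
f_u^*\fs\cong\bar\fs,\qquad f_u^*c=-c,\qquad f_u^*|_P=\mathrm{id}.
\end{equation}
Choose a fiberwise metric on $\tilde X$ and let $g_u$ be its pullback by $\Phi_u$. Then $g_{-u}=f_u^*g_u$ for $u\in\partial\B$. We shall construct forms $\omega_u$, for $u\in\B$, that satisfy the hypotheses of Lemma \ref{lem:odd} together with
\begin{equation}\label{eq:anti}
\omega_{-u}=-f_u^*\omega_u\qquad\text{for all }u\in\partial\B.
\end{equation}

\smallskip
\emph{Step 2: the forms.}
Let $\omega_u$ be the $g_u$-harmonic representative of $u-2\pi c$. For $u\in\partial\B$, both sides of \eqref{eq:anti} are $g_{-u}$-harmonic, and by \eqref{eq:fu} both represent $-u-2\pi c$. So \eqref{eq:anti} holds.

For these forms $h(u)=\pr_u(u)$. A class killed by $\pr_u$ has nonpositive square, so $\pr_u\colon P\to\cH^+_u$ is injective, hence an isomorphism. It follows that $h$ vanishes only at $u=0$, and that it does so transversely.

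Let $A_0$ be the reducible over $0$. By Lemma \ref{lem:dirac} there is a real $1$-form $a$ with $D_{A_0+ia}$ surjective. Add $(1-|u|^2)\,da$ to $\omega_u$. This affects neither $h$ nor \eqref{eq:anti}, and the reducible becomes $A_0+ia$ up to gauge. The family is now regular at its only reducible.

\smallskip
\emph{Step 3: transversality.}
Let $V$ be the vector space of all smooth families of $2$-forms over $\B$ that satisfy \eqref{eq:anti}. An element of $V$ can take any prescribed value $\eta$ at any one point $u$. For interior $u$ this is clear. For $u\in\partial\B$, take a bump function times $\eta$ near $u$ in $\partial\B$, define the family near $-u\neq u$ by \eqref{eq:anti}, let it vanish on the rest of $\partial\B$, and extend over $\B$.

By \ref{S1}--\ref{S3} and the openness of surjectivity, there are thus finitely many $\nu^1,\dots,\nu^m\in V$ such that the enlarged family $\omega_u+\sum_jt_j\nu^j_u$ is regular at every solution with $t=0$, both over $\B\times\R^m$ and over $\partial\B\times\R^m$. By \ref{S1}, the same holds for all small $t$. Apply Sard's theorem to the projections of the two solution spaces to $\R^m$. It gives arbitrarily small $t$ for which the family $\omega_u+\sum_jt_j\nu^j_u$ is regular over $\B$ and over $\partial\B$. When $t$ is small enough, $h$ still has exactly one zero, and that zero is interior. Fix such a $t$ and rename the resulting forms $\omega_u$. They still satisfy \eqref{eq:anti}.

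\smallskip
\emph{Step 4: the count.}
By Lemma \ref{lem:odd}, $\cM(\partial\B)$ has an odd number of points. But for each $u\in\partial\B$, \eqref{eq:sym} and \eqref{eq:anti} give
\[
\cM(g_u,\omega_u)\cong\cM(f_u^*g_u,-f_u^*\omega_u)=\cM(g_{-u},\omega_{-u}).
\]
Each antipodal pair $\{u,-u\}$ therefore contributes an even number of points, a contradiction.
\end{proof}

\section{Dehn twists along $(-2)$-spheres}\label{sec:Dehn}

A tubular neighborhood $\nu(S)$ of a $(-2)$-sphere $S\subset M$ is diffeomorphic to the disk cotangent bundle of $S^2$. In this model, $\tau_S$ is the normalized geodesic flow, run for a time that decreases from $\pi$ near the zero section to $0$ near the boundary. Its mapping class has order $2$; see \cite{Sei}. All we need is that $\tau_S$ is supported in $\nu(S)$ and restricts to the antipodal map of $S$.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main1}]
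Let $e=\PD[S]\in H^2(M;\Z)$, so that $e^2=-2$ and $\tau_S^*e=-e$. A real class orthogonal to $e$ restricts to zero on $\nu(S)$. It is therefore represented by a form vanishing on the support of $\tau_S$, and is fixed by $\tau_S^*$. Since $e^2<0$, the space $e^\perp$ contains a positive definite subspace of dimension $b_2^+(M)$. This gives \ref{hypa}.

Let $\fs_0$ be the spin $\spinc$ structure. It is self-conjugate with $c_1(\fs_0)=0$, and $\tau_S^*\fs_0\cong\fs_0$ by uniqueness. For $\fs=\fs_0+e$ we have $c_1(\fs)=2e$, and
\[
\tau_S^*\fs\cong\fs_0-e\cong\bar\fs,\qquad k(\fs)=\frac{-8-\sigma(M)}{8}=1.
\]
This gives \ref{hypb}, and Theorem \ref{thm:obstruction} applies.
\end{proof}

\section{Reflections along $(-1)$-spheres}\label{sec:reflection}

Let $X=M\#n\overline{\CP^2}$ and $e_j=\PD[E_j]$. The diffeomorphism $r_E$ is the identity on the punctured copy of $M$. On each punctured $\overline{\CP^2}$ it is complex conjugation, adjusted in a collar to be the identity near the boundary. Its mapping class has order $2$; see \cite{KMT,LS}.

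\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main2}]
The map $r_E^*$ negates each $e_j$ and fixes $H^2(M;\R)\subset H^2(X;\R)$. As $b_2^+(X)=b_2^+(M)$, this gives \ref{hypa}.

A $\spinc$ structure on $X$ is the same thing as a $\spinc$ structure on each punctured summand, and on a punctured $\overline{\CP^2}$ it is determined by $c_1$. Let $\fs$ restrict to the spin $\spinc$ structure on $M$ and have
\[
c_1(\fs)=3e_1+e_2+\dots+e_n.
\]
Then $r_E^*\fs$ and $\bar\fs$ agree on every summand, so $r_E^*\fs\cong\bar\fs$. Moreover
\[
k(\fs)=\frac{-(n+8)-(\sigma(M)-n)}{8}=\frac{-8-\sigma(M)}{8}=1.
\]
This gives \ref{hypb}, and Theorem \ref{thm:obstruction} applies.
\end{proof}

\section{Spin manifolds of negative signature}\label{sec:spin}

We now allow any positive odd index, as Baraglia does in the untwisted setting \cite[Theorem 1.1(1)]{Bar}.

\begin{Proposition}\label{prop:odd}
Theorem \ref{thm:obstruction} remains true if in \ref{hypb} the index $k=k(\fs)$ is any positive odd integer.
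\end{Proposition}

\begin{proof}
Steps 1--3 of Section \ref{sec:criterion} used only $k\geq0$. As in Lemma \ref{lem:odd}, $Z(\B)$ is a compact $2k$-manifold on which $U(1)$ acts freely away from one interior fixed point, with tangent space $\C^k$. Delete an invariant open ball about that point and take the quotient. The result is a compact manifold with boundary $\cM(\partial\B)\sqcup\CP^{k-1}$. The boundary of a compact manifold has even Euler characteristic, and $\chi(\CP^{k-1})=k$, so $\chi(\cM(\partial\B))$ is odd.

The bijection over $u$ in Step 4 is induced by an antilinear isometry of spinor bundles that covers $f_u$ and respects Clifford multiplication. Two such lifts differ by a gauge transformation, so the bijection does not depend on the lift. Locally the lifts can be chosen smoothly in $u$, and the inverse of a lift of $f_u$ is a lift of $f_{-u}$. The bijections therefore form a smooth involution of $\cM(\partial\B)$. It covers the antipodal map, so it is free, and $\chi(\cM(\partial\B))$ is even. This is a contradiction.
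\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Let $\fs_0$ be induced by any spin structure on $M$. A spin structure is determined by its restriction to the complement of $\nu(S)$, because $S$ has codimension $2$. Hence $\tau_S^*\fs_0\cong\fs_0$. In both cases, the arguments of Sections \ref{sec:Dehn} and \ref{sec:reflection} now verify \ref{hypa} and produce a $\spinc$ structure $\fs$ with $f^*\fs\cong\bar\fs$ and $k(\fs)=-\sigma(M)/8-1$. By Rokhlin's theorem $16$ divides $\sigma(M)$, so $k(\fs)$ is positive and odd. The theorems of Donaldson \cite{Don} and Furuta \cite{Fur} give $b_2^+(M)\geq-\sigma(M)/8+1\geq3$. So Proposition \ref{prop:odd} applies.
\end{proof}

\begin{Remark}
The index cannot be allowed to be even. A symplectic involution of a $K3$ surface is a genuine action that satisfies \ref{hypa} and preserves the spin structure, which is self-conjugate and has $k=2$.
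\end{Remark}

\end{document}
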